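\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[headings]{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{restated}{Theorem~\ref{theorem:UpperBound}}
\theoremstyle{definition}
\newtheorem{eg}[equation]{Example}

\newcommand{\PP}{\mathbb P}
\newcommand{\calO}{\mathcal O}
\newcommand{\calE}{\mathcal E}
\newcommand{\calK}{\mathcal K}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}

\newcommand{\upperboundtheorem}{Let $M$ be a nonzero graded Gorenstein
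$R$-module generated in degree zero, with $\beta_0(M)$ minimal generators.
Put $s=\codim M$ and $k=\lfloor s/2\rfloor$, and let $m_i$ and $M_i$ be the
least and the greatest $j$ with $\Tor_i^R(\Bbbk,M)_j\neq 0$. Then
\[
e(M)\leq \varepsilon\,\frac{\beta_0(M)}{s!}
\prod_{i=1}^k \min\left\{M_i,\floor{\frac{m_s}{2}}\right\}
\prod_{i=k+1}^s \max\left\{m_i,\ceil{\frac{m_s}{2}}\right\},
\]
where $\varepsilon=1$, unless $s$ is even and $m_s$ is odd, in which case
$\varepsilon=1+1/m_s$.}

\title{A short proof of the multiplicity bound for Gorenstein modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the upper bound of El~Khoury, Kummini and
Srinivasan for the multiplicity of a graded Gorenstein module. In place of
the Boij-S\"oderberg decomposition, we pull the resolution back to a product
of projective lines and apply the K\"unneth formula. When the codimension is
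even and the last shift $m_s$ is odd, the bound is false as originally
stated. In that case the same proof gives it with an extra factor $1+1/m_s$,
which we show to be optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a polynomial ring over a field $\Bbbk$, with the standard
grading, and write $e(M)$ for the multiplicity of a finitely generated
graded $R$-module $M$. Following~\cite{EKS}, we call a Cohen-Macaulay module
\emph{Gorenstein} if its minimal graded free resolution is isomorphic to its
own dual, up to shifts. The purpose of this note is to give a direct proof
of the following bound.

\begin{theorem}
\label{theorem:UpperBound}
\upperboundtheorem
\end{theorem}

S.~El~Khoury, M.~Kummini and H.~Srinivasan~\cite[Theorem~1.1]{EKS} state
this inequality with $\varepsilon=1$ for all $s$ and $m_s$. That statement
needs a correction. For $M=\Bbbk[x,y]/(x^2,y^3)$ we have $e(M)=6$, $M_1=3$
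and $m_2=5$, while their bound is $\frac12\cdot2\cdot5=5$. In fact, for every
even $s\geq2$ and every odd $m_s>s$ there is a module for which
Theorem~\ref{theorem:UpperBound} is an equality
(Proposition~\ref{proposition:sharp}). Thus we prove the inequality
of~\cite{EKS} unchanged for all pairs $(s,m_s)$ for which it is true, and
with the best possible constant for the others.

Bounds of this kind go back to the conjecture of C.~Huneke and
Srinivasan~\cite[Conjecture~1]{HS} that
$m_1\cdots m_s\leq s!\,e(R/I)\leq M_1\cdots M_s$ for Cohen-Macaulay $R/I$.
M.~Boij and J.~S\"oderberg~\cite{BS} reduced it to their conjectures on the
decomposition of Betti tables into pure tables, which were settled by
D.~Eisenbud, G.~Fl{\o}ystad and J.~Weyman~\cite{EFW} and by Eisenbud and
F.-O.~Schreyer~\cite{ES}. For a Gorenstein algebra whose resolution is
quasi-pure, meaning that $M_{i-1}\leq m_i$ for all $i$,
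Srinivasan~\cite[Theorem~4]{S} had obtained the sharper estimate
\begin{equation}
\label{equation:quasiPure}
e(R/I)\leq\frac{M_1\cdots M_k\,m_{k+1}\cdots m_s}{s!}.
\end{equation}
The argument of~\cite{EKS}, the only one that we know of for arbitrary
Gorenstein modules, starts from the decomposition theorem of~\cite{ES}. It
then symmetrizes the decomposition, and estimates the summands by two
inductions on degree sequences. The same approach is applied to the first
Hilbert coefficient in~\cite{EKS2}.

Our proof uses no decomposition, no pure resolutions and no induction on
degree sequences. We arrange that $M$ defines a sheaf of length $e(M)$ on
$\PP^s$, pull its resolution back to $(\PP^1)^s$, and twist by one line
bundle. The long exact sequence in cohomology bounds $s!\,e(M)$ by a sum
with one term for each module of the resolution. For a suitable line bundle,
only the first and the last terms survive, and they add up to the bound.

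The tools are due to Eisenbud and Schreyer. They construct their
supernatural bundles by pushing line bundles forward from products of
projective spaces, and pair them with free resolutions;
see~\cite[Sections~4 and~6]{ES} and~\cite[Sections~3 and~4]{ESsurvey}.
Lemma~\ref{lemma:basic} below is an elementary instance of this pairing. Its
right-hand side is the total Betti number, in homological degree zero, of a
complex constructed by Eisenbud and D.~Erman~\cite[Section~2]{EE}. What we
add is the observation that the pairing bounds the multiplicity directly,
and the choice of the line bundle.

\section{Preliminaries}
\label{sec:prelims}

\subsection*{Notation}

Let $M\neq0$ be a graded Cohen-Macaulay $R$-module of codimension $s$. Its
minimal free resolution has the form $0\to F_s\to\cdots\to F_0$, with
$F_i=\bigoplus_j R(-j)^{\beta_{i,j}}$, and minimality gives
$m_0<m_1<\cdots<m_s$. Suppose that $M$ is Gorenstein and generated in degree
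zero, and put $N=m_s$. Self-duality gives $\beta_{i,j}=\beta_{s-i,N-j}$, so
\begin{equation}
\label{equation:duality}
F_0=R^{\beta_0(M)},\qquad F_s=R(-N)^{\beta_0(M)},\qquad M_i=N-m_{s-i}.
\end{equation}
In particular $0=M_0<M_1<\cdots<M_s=N$. For a coherent sheaf $\calE$ we
write $h^i(\calE)=\dim_\Bbbk H^i(\calE)$.

\subsection*{Products of projective lines}

Assume here that $\Bbbk$ is algebraically closed. Multiplying $s$ binary
linear forms defines a morphism
\[
\pi\colon X=(\PP^1)^s\longrightarrow\PP^s
\qquad\text{with}\qquad \pi^*\calO(1)=\calO_X(1,\dots,1).
\]
Its fibres are finite by unique factorization. So $\pi$ is a finite morphism
between smooth varieties of the same dimension, and hence is
flat~\cite[Theorem~23.1]{Mat}. Its degree is the self-intersection number of
$\calO_X(1,\dots,1)$, which is $s!$. Thus $\pi_*\calO_X$ is locally free of
rank $s!$.

Let $c_1\leq\cdots\leq c_s$ be integers, and set $c_0=-\infty$ and
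$c_{s+1}=\infty$. The line bundle $\calO_{\PP^1}(c-j-1)$ has cohomology of
total dimension $|c-j|$, which lies in $H^0$ if $j<c$ and in $H^1$ if $j>c$.
The K\"unneth formula therefore gives
\begin{equation}
\label{equation:Kunneth}
h^i\bigl(\calO_X(c_1-j-1,\dots,c_s-j-1)\bigr)=
\begin{cases}
\prod_{l=1}^s|c_l-j|, & \text{if } c_i<j<c_{i+1},\\
0, & \text{otherwise}.
\end{cases}
\end{equation}

\section{Main Theorem}
\label{sec:proof}

We recall the statement to be proved.

\begin{restated}
\upperboundtheorem
\end{restated}

The proof rests on an inequality that does not require self-duality.

\begin{lemma}
\label{lemma:basic}
Let $M$ be a graded Cohen-Macaulay $R$-module of codimension $s\geq1$, and
let $c_1\leq\cdots\leq c_s$ be integers. Then, with $c_0=-\infty$ and
$c_{s+1}=\infty$,
\[
s!\,e(M)\leq\sum_{i=0}^s\ \sum_{c_i<j<c_{i+1}}
\beta_{i,j}\prod_{l=1}^s|c_l-j|.
\]
\end{lemma}

\begin{proof}
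The codimension, the multiplicity and the Betti numbers do not change if we
extend the field, adjoin a variable, or reduce $R$ and $M$ modulo an
$M$-regular linear form. So we may assume that $\Bbbk$ is algebraically
closed and that $\dim M=1$. Then $\Proj R=\PP^s$, and the sheaf
$\widetilde M$ has finite support and $h^0(\widetilde M)=e(M)$.

Sheafify the resolution, pull it back along the flat morphism $\pi$, and
tensor with $\calO_X(c_1-1,\dots,c_s-1)$. We obtain an exact sequence
\[
0\to\calE_s\to\cdots\to\calE_0\to\calK_0\to0,
\qquad
\calE_i=\bigoplus_j\calO_X(c_1-j-1,\dots,c_s-j-1)^{\beta_{i,j}}.
\]
Twisting does not alter a sheaf with finite support, so
$\calK_0\cong\pi^*\widetilde M$ and
$h^0(\calK_0)=h^0(\widetilde M\otimes\pi_*\calO_X)=s!\,e(M)$.

Split the sequence into short exact sequences
$0\to\calK_{i+1}\to\calE_i\to\calK_i\to0$, with $\calK_{s+1}=0$. Each gives
$h^i(\calK_i)\leq h^i(\calE_i)+h^{i+1}(\calK_{i+1})$. Adding these
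inequalities, we get $h^0(\calK_0)\leq\sum_{i=0}^s h^i(\calE_i)$, and
\eqref{equation:Kunneth} evaluates the sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:UpperBound}]
If $s=0$, then $M$ is free and $e(M)=\beta_0(M)$. Assume that $s\geq1$ and
put $N=m_s$. Name the factors in the bound:
\[
u_i=\min\{M_i,\floor{N/2}\}\quad(1\leq i\leq k),\qquad
u_i=\max\{m_i,\ceil{N/2}\}\quad(k<i\leq s).
\]
Since $u_s=N$, we have to show that
$s!\,e(M)\leq\beta_0(M)\,\varepsilon N u_1\cdots u_{s-1}$. Apply
Lemma~\ref{lemma:basic} to
\[
(c_1,\dots,c_s)=(u_1,\dots,u_k,\ \ceil{N/2},\ u_{k+1},\dots,u_{s-1}),
\]
which is a non-decreasing sequence of integers between $0$ and $N$.

Let $0<i<s$. By the choice of the sequence,
\[
c_i\geq\min\{M_i,\floor{N/2}\}
\qquad\text{and}\qquad
c_{i+1}\leq\max\{m_i,\ceil{N/2}\}.
\]
Suppose that $\beta_{i,j}\neq0$, so that $m_i\leq j\leq M_i$. If
$j\leq\floor{N/2}$, then $j\leq c_i$. Otherwise $j\geq\ceil{N/2}$, and then
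$j\geq c_{i+1}$. Hence only $F_0$ and $F_s$ contribute to the sum in the
lemma, and by~\eqref{equation:duality},
\[
\frac{s!\,e(M)}{\beta_0(M)}
\leq\prod_{l=1}^s c_l+\prod_{l=1}^s(N-c_l)
=\ceil{N/2}\prod_{i=1}^{s-1}u_i+\floor{N/2}\prod_{i=1}^{s-1}(N-u_i).
\]

Again by~\eqref{equation:duality}, $N-u_i=u_{s-i}$ whenever $0<i<s$ and
$i\neq s/2$. If $s$ is odd, the right-hand side is therefore
$Nu_1\cdots u_{s-1}$. If $s=2k$, then $M_k=N-m_k\geq N-M_k$, so
$u_k=\floor{N/2}$ and $N-u_k=\ceil{N/2}$. The two summands are then equal,
and their sum is
$2\ceil{N/2}u_1\cdots u_{s-1}=\varepsilon Nu_1\cdots u_{s-1}$.
\end{proof}

\subsection*{The factor \texorpdfstring{$\varepsilon$}{epsilon}}

It remains to show that $\varepsilon$ cannot be made smaller. We begin with
algebras of codimension two and four.

\begin{eg}
For $\Bbbk[x,y]/(x^a,y^{a+1})$ with $a\geq1$, we have $M_1=a+1$ and
$m_2=2a+1$. The multiplicity is $a(a+1)$, and the bound without
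$\varepsilon$ is $a(2a+1)/2$. Next, let $I$ be generated by the five
$4\times4$ Pfaffians of a generic alternating $5\times5$ matrix and by the
square of a new variable. Then $e(R/I)=10$, and $R/I$ has the resolution
\[
0\to R(-7)\to R(-5)^6\to R(-3)^5\oplus R(-4)^5\to R(-2)^6\to R.
\]
The bound without $\varepsilon$ is $2\cdot3\cdot5\cdot7/4!=35/4$. In both
examples, Theorem~\ref{theorem:UpperBound} is an equality.
\end{eg}

For the general case we quote two facts, which played no part in the proof
above. If $0=d_0<d_1<\cdots<d_s$ are integers and $\dim R\geq s$, there is a
Cohen-Macaulay module $P$ of codimension $s$ that is \emph{pure of type $d$},
that is, its $i$th free module is generated in degree
$d_i$~\cite[Theorem~0.1]{ES}. Every such module satisfies
$s!\,e(P)=\beta_0(P)\,d_1\cdots d_s$; see~\cite[Section~5]{ESsurvey}.

\begin{proposition}
\label{proposition:sharp}
Let $s=2k$ with $2\leq s\leq\dim R$, and let $N>s$ be odd. Then equality
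holds in Theorem~\ref{theorem:UpperBound} for some Gorenstein module $M$ of
codimension $s$, generated in degree zero, with $m_s=N$.
\end{proposition}

\begin{proof}
Let $P$ be pure of type $d=(0,1,\dots,k-1,\frac{N-1}{2},N-k+1,\dots,N)$, with
minimal resolution $G$. The module $P'=\Ext_R^s(P,R(-N))$ is resolved by
$\Hom_R(G,R(-N))$ and has the same multiplicity as $P$. It is pure, of the
type obtained from $d$ by changing $d_k$ to $\frac{N+1}{2}$. Thus
$M=P\oplus P'$ is Gorenstein and generated in degree zero, and its factors
$u_i$ are the $d_i$. Finally,
\[
\beta_0(M)\,d_1\cdots d_s=s!\,e(P)\left(1+\frac{N-1}{N+1}\right)
=\frac{N}{N+1}\,s!\,e(M).\qedhere
\]
\end{proof}

The step in~\cite{EKS} that fails is Proposition~3.5 there. In the notation
of that paper, the degree sequence $d=(0,1,3)$ has $b_d\Psi_d=3/2$, which is
less than the asserted lower bound $2$. The proof is an induction whose base
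case is a self-dual degree sequence, and there is no such sequence when $s$
is even and $N$ is odd.

\subsection*{Earlier bounds}

The factor $\varepsilon$ does not prevent one from
recovering~\eqref{equation:quasiPure}. For a quasi-pure resolution,
$m_{k+1}\geq M_k\geq N-m_{k+1}$, so $u_i=m_i$ for $i>k$. Moreover
$u_i\leq M_i$ for $i\leq k$, and if $\varepsilon\neq1$, then
$\varepsilon u_k<\frac{N+1}{2}\leq M_k$.

Lemma~\ref{lemma:basic} also contains the upper bound conjectured by Huneke
and Srinivasan. For a Cohen-Macaulay module generated in degree zero, the
$M_i$ increase with $i$, since the dual of its resolution is again a minimal
resolution. With $c_i=M_i$, only $F_0$ contributes, and we get
$s!\,e(M)\leq\beta_0(M)\,M_1\cdots M_s$.

\end{document}
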